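\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mcS}{\mathcal{S}}
\newcommand{\inj}{\operatorname{inj}}

\title{On the self-power of a finite poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duffus and Wille proved in 1979 that two finite connected posets are isomorphic if their posets of order-preserving self-maps are isomorphic. We remove the connectedness hypothesis: $P^P\cong Q^Q$ implies $P\cong Q$ for all non-empty finite posets. The proof gives a formula which recovers $P$ from $P^P$ by means of a logarithm for finite posets. We also solve the equation $P^Q\cong Q^P$, and extend the main theorem to order-reversing maps and to iterated powers.
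\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The arithmetic of partially ordered sets goes back to Birkhoff \cite{Bi}. The sum of two posets is their disjoint union, the product is the Cartesian product, and the power $P^X$ is the set of order-preserving maps $X\to P$, ordered pointwise. On finite antichains these are the usual operations on natural numbers. A recurring problem is to decide which cancellation properties of numbers hold for all finite posets. Lov\'asz \cite{Lo} proved cancellation for products. Duffus \cite{Du1,Du2} showed that the base of a power can be cancelled unless it is an antichain, and McKenzie \cite{McK} showed that a non-empty exponent can always be cancelled.

These theorems do not apply when the base and the exponent vary together. The basic question of this kind, which dates from the work of Duffus and Wille in 1978--79 \cite{Du1,DW}, is whether a non-empty finite poset is determined by the poset of its self-maps:
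\[
\text{does }\ P^P\cong Q^Q\ \text{ imply }\ P\cong Q\,?
\]
Only the order on $P^P$ is given here, and not the composition of maps. Duffus and Wille \cite{DW} gave a positive answer when $P$ and $Q$ are both connected. Duffus \cite{Du1} had asked whether connectedness of one of them forces connectedness of the other. This was proved in 2023 by Farley \cite{Fa}, so the answer is positive when at least one of $P,Q$ is connected. To our knowledge, the general case has remained open.

We answer the question for all non-empty finite posets. In Section~\ref{sec: log} we associate to every such poset $P$ a finite poset $L(P)$, its \emph{logarithm}. By Theorem~\ref{thm: log},
\[
L(P\times Q)\cong L(P)+L(Q),\qquad L(P^X)\cong X\times L(P),
\]
with no boundedness or connectedness assumptions. The main result, Theorem~\ref{thm: main}, follows by applying $L$ three times. If $P$ is not an antichain and $E=P^P$, then
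\begin{equation}\label{eq: formula}
P\;\cong\;\frac{L(E)}{L^2(E)-L^3(E)},
\end{equation}
where $L^i$ is the $i$-th iterate of $L$. The difference and the quotient in this formula exist and are unique up to isomorphism.

The construction combines three known ideas. The first is the logarithmic property of join-irreducible elements, due to Duffus and Rival \cite{DR}. The second is to apply this property to intervals of greatest height, an idea we take from the work of Duffus and Wille \cite{Du1,DW}. The third is Lov\'asz's method of counting homomorphisms \cite{Lo}. We use the last of these to choose among the intervals of greatest height, in a way that is compatible with products and with disconnected exponents. This is what allows the logarithm to be iterated. All three ingredients are proved below in the form needed, and no unique factorization or refinement theorem is used.

In Section~\ref{sec: variants} we show that $P$ is also determined by its poset of order-reversing self-maps, and that $2^4=4^2$ gives the only non-trivial solution of $P^Q\cong Q^P$. Section~\ref{sec: towers} treats towers of powers with any number of levels.

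\section{Finite posets}\label{sec: background}

Unless stated otherwise, posets are finite. We write $\mcS$ for the set of their isomorphism classes, and an equation between posets is understood to hold in $\mcS$. The product $P\times Q$ is abbreviated to $PQ$. Sum and product make $\mcS$ a commutative semiring, in which $0$ is the empty poset and $1$ is the one-point poset. A map on a disjoint union is a pair of maps, so $P^{X+Y}=P^XP^Y$.

The dual of $P$, obtained by reversing the order, is denoted $P^*$. Duality preserves sums and products. A non-empty poset is \emph{connected} if it is not a sum of two non-empty posets. A poset is \emph{bounded} if it has a least element $\hat 0$ and a greatest element $\hat 1$. For $a\le b$ in $P$, the \emph{interval} $[a,b]=\{y\in P: a\le y\le b\}$ is a bounded poset. The chain with $n$ elements is denoted $C_n$.

The \emph{height} $h(P)$ is the largest $n$ for which $P$ contains a chain $a_0<\dots<a_n$. We put $h(0)=-1$. Thus the non-empty antichains are the posets of height $0$.

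For non-empty posets, the implications discussed in the introduction are the following.
\begin{enumerate}
\item $PR=QR$ implies $P=Q$ \cite{Lo}.
\item $R^P=R^Q$ implies $P=Q$, if $R$ is not an antichain \cite{Du1,Du2}.
\item $P^R=Q^R$ implies $P=Q$ \cite{McK}; see \cite{JM} for earlier results.
\item $P^P=Q^Q$ implies $P=Q$. This was known when $P$ is connected \cite{DW,Fa}.
\end{enumerate}

\begin{remark}
\hfill
\begin{enumerate}[label=(\roman*)]
\item The empty poset has to be excluded from (4), since $0^0=1=1^1$.
\item Connected posets factor uniquely into directly indecomposable ones \cite{Ha}, but disconnected posets do not \cite{NH}. For instance, with $x=C_2$,
\[
(1+x^3)(1+x+x^2)=(1+x)(1+x^2+x^4).
\]
So arguments by unique factorization do not carry over directly to disconnected posets.
\end{enumerate}
\end{remark}

We will use a total order on $\mcS$ instead. Fix a list $T_1=1$, $T_2=C_2$, $T_3,\dots$ of all connected posets up to isomorphism, and let $\varphi_k(P)$ be the number of order-preserving maps $T_k\to P$. Write $P\prec Q$ if the sequence $(\varphi_k(P))_{k\ge1}$ is lexicographically smaller than $(\varphi_k(Q))_{k\ge1}$. The next lemma is a form of Lov\'asz's theorem \cite{Lo}, and the proof is his counting argument.

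\begin{lemma}\label{lem: order}
The relation $\prec$ is a strict total order on $\mcS$. If $P\prec Q$, then $P+R\prec Q+R$ for every $R$, and $PR\prec QR$ for every $R\ne0$. In particular, summands and non-empty factors can be cancelled in $\mcS$.
\end{lemma}

\begin{proof}
Each $\varphi_k$ is multiplicative, and it is additive because $T_k$ is connected. Constant maps show that $\varphi_k(R)>0$ for $R\neq0$. Hence adding $R$, or multiplying by $R\ne0$, changes neither the first index at which two sequences differ nor the sign of the difference there.

It remains to show that $P=Q$ if $\varphi_k(P)=\varphi_k(Q)$ for all $k$. Taking $k=1$ gives $|P|=|Q|$, so we may assume that both are non-empty. Multiplying over the components of $T$, we obtain $|P^T|=|Q^T|$ for every non-empty poset $T$.

Let $\inj(T,P)$ be the number of injective order-preserving maps $T\to P$. A partition $\theta$ of $T$ induces a relation on its set of blocks. Call $\theta$ \emph{admissible} if the transitive closure of this relation is antisymmetric, and in that case let $T/\theta$ be the resulting poset. Sorting the maps $T\to P$ by their partitions into fibers gives
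\[
|P^T|=\sum_{\theta\ \mathrm{admissible}}\inj(T/\theta,P).
\]
One term is $\inj(T,P)$, and all the others involve posets with fewer elements than $T$. By induction on $|T|$, we have $\inj(T,P)=\inj(T,Q)$ for all $T$.

Taking $T=P$ and $T=Q$, we find order-preserving bijections in both directions. So $P$ and $Q$ have the same number of pairs $a\le b$, and either bijection is an isomorphism.
\end{proof}

\section{The logarithm for finite posets}\label{sec: log}

We first define the logarithm of a bounded poset, following \cite{DR}.

\begin{definition}\label{def: irreducible}
Let $I$ be a bounded poset. An element $j\in I$ is \emph{join-irreducible} if, for some $m\in I$, it is a minimal element of $\{y\in I: y\not\le m\}$. Equivalently, $j$ is not the least upper bound of $\{y\in I:y<j\}$. Let $J(I)\subset I$ be the subposet of join-irreducible elements, and put $D(I)=J(I)^*$.
\end{definition}

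The poset $I$ need not be a lattice. Note that $\hat0\notin J(I)$. If $|I|>1$, then taking $m=\hat0$ shows that $J(I)$ is non-empty.

\begin{definition}\label{def: log}
Let $P$ be a non-empty poset. An interval $I$ of $P$ is \emph{longest} if $h(I)=h(P)$. The \emph{logarithm} of $P$ is
\[
L(P)=\max\,\{D(I): I\text{ is a longest interval of }P\}\ \in\ \mcS,
\]
where the maximum is taken with respect to $\prec$.
\end{definition}

The set in this definition is finite and non-empty, and it depends only on the isomorphism class of $P$. So $L$ is a well-defined map $\mcS\setminus\{0\}\to\mcS$.

\begin{theorem}\label{thm: log}
Let $P,Q,X$ be non-empty posets, and let $R$ be any poset.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $L(PQ)=L(P)+L(Q)$.
\item $L(P^X)=X\,L(P)$.
\item If $h(R)<h(P)$, then $L(P+R)=L(P)$.
\item $h(L(P))<h(P)$. Moreover, $L(P)=0$ if and only if $P$ is an antichain.
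\end{enumerate}
\end{theorem}

Parts (iii) and (iv) together say that the logarithm of a poset is negligible next to the poset itself:
\begin{equation}\label{eq: negligible}
L\bigl(P+L(P)\bigr)=L(P)\qquad\text{for every }P\neq0.
\end{equation}
For real numbers, the corresponding statement $\log(x+\log x)\sim\log x$ is only asymptotic. For posets it is an equality.

\begin{proof}[Proof of Theorem \ref{thm: log}]
The first step is the logarithmic property of Duffus and Rival \cite{DR}.

\begin{lemma}\label{lem: bounded}
Let $I,I'$ be bounded posets and let $X$ be a non-empty poset. Then
\[
D(I\times I')=D(I)+D(I'),\qquad D(I^X)=X\,D(I).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem: bounded}]
Let $(y,y')$ be minimal subject to $(y,y')\not\le(m,m')$. By symmetry, assume that $y\not\le m$. Minimality forces $y'=\hat0$, and forces $y$ to be minimal subject to $y\not\le m$. Conversely, if $j$ is minimal subject to $j\not\le m$, then $(j,\hat0)$ is minimal subject to $(j,\hat0)\not\le(m,\hat1)$. Thus
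\[
J(I\times I')=\bigl(J(I)\times\{\hat0\}\bigr)\cup\bigl(\{\hat0\}\times J(I')\bigr).
\]
Since $\hat0$ is not join-irreducible, no element of the first part is comparable to an element of the second. This proves the first formula.

For $x\in X$ and $a\in I$, define $e_{x,a},\,g_{x,a}\in I^X$ by
\[
e_{x,a}(z)=\begin{cases}a&\text{if }z\ge x,\\ \hat0&\text{otherwise,}\end{cases}
\qquad
g_{x,a}(z)=\begin{cases}a&\text{if }z\le x,\\ \hat1&\text{otherwise.}\end{cases}
\]
For every $f\in I^X$ we have
\begin{equation}\label{eq: test}
e_{x,a}\le f\iff a\le f(x),\qquad\quad f\le g_{x,a}\iff f(x)\le a.
\end{equation}
We claim that $J(I^X)=\{e_{x,j}:x\in X,\ j\in J(I)\}$.

Suppose that $f$ is minimal subject to $f\not\le g$, for some $g\in I^X$. Choose $x$ with $f(x)\not\le g(x)$, and then choose $j\le f(x)$ minimal subject to $j\not\le g(x)$. Then $j\in J(I)$. By \eqref{eq: test}, $e_{x,j}\le f$ and $e_{x,j}\not\le g$, so $f=e_{x,j}$.

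Conversely, let $x\in X$ and let $j$ be minimal subject to $j\not\le m$. Then $e_{x,j}\not\le g_{x,m}$. If $f\le e_{x,j}$ and $f\not\le g_{x,m}$, then $f(x)\le j$ and $f(x)\not\le m$. Hence $f(x)=j$, and $f=e_{x,j}$ by \eqref{eq: test}. So $e_{x,j}$ is join-irreducible, which proves the claim.

Finally, let $j,j'\in J(I)$. Since $j\ne\hat0$, it follows from \eqref{eq: test} that $e_{x,j}\le e_{x',j'}$ if and only if $x\ge x'$ and $j\le j'$. Therefore $J(I^X)=X^*J(I)$, and the second formula follows by duality.
\end{proof}

The second step is to find the longest intervals of a product and of a power. For $a\in P$, let $\bar a\in P^X$ be the constant map with value $a$.

\begin{lemma}\label{lem: intervals}
Let $P,Q,X$ be non-empty posets.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $h(PQ)=h(P)+h(Q)$. The longest intervals of $PQ$ are exactly the products of a longest interval of $P$ and a longest interval of $Q$.
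\item $h(P^X)=|X|\,h(P)$. If $X$ is connected, the longest intervals of $P^X$ are exactly the intervals $[\bar a,\bar b]=[a,b]^X$, where $[a,b]$ is a longest interval of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem: intervals}]
(i) Each step of a chain in $PQ$ strictly increases at least one coordinate, so $h(PQ)\le h(P)+h(Q)$. Increasing first one coordinate and then the other gives equality. Every interval of $PQ$ is a product of two intervals, and applying the height formula to this product proves the second statement.

(ii) Put $n=|X|$ and $d=h(P)$. Each step of a chain in $P^X$ strictly increases the value at some $x\in X$, and the value at a given $x$ increases at most $d$ times. Hence $h(P^X)\le nd$.

Let $a=a_0<\dots<a_d=b$ be a chain in $P$. List $X$ as $x_1,\dots,x_n$ so that every initial segment of the list is upward closed. We can pass from $\bar a_k$ to $\bar a_{k+1}$ in $n$ steps, by raising the values at $x_1,\dots,x_n$ in turn. All the intermediate maps are order-preserving. So $[\bar a,\bar b]$ has height $nd$. This proves the height formula, and shows that the intervals in the statement are longest.

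Now let $X$ be connected, and let $[f,g]$ be an interval of $P^X$ of height $nd$. Along a chain with $nd$ steps from $f$ to $g$, the value at every $x$ must increase exactly $d$ times. Thus $[f(x),g(x)]$ is a longest interval of $P$. In particular, $f(x)$ is minimal in $P$ and $g(x)$ is maximal in $P$. Comparable minimal elements are equal, and so are comparable maximal elements. Hence $x\le z$ implies $f(x)=f(z)$ and $g(x)=g(z)$. Since $X$ is connected, $f$ and $g$ are constant.
\end{proof}

We return to the theorem. Let $I$ and $I'$ range over the longest intervals of $P$ and of $Q$, respectively. Lemmas \ref{lem: intervals}(i), \ref{lem: bounded} and \ref{lem: order} give
\[
L(PQ)=\max_{I,I'}\,\bigl(D(I)+D(I')\bigr)=\max_I D(I)+\max_{I'}D(I')=L(P)+L(Q),
\]
which is (i). If $X$ is connected, then Lemmas \ref{lem: intervals}(ii), \ref{lem: bounded} and \ref{lem: order} give
\[
L(P^X)=\max_I\,\bigl(X\,D(I)\bigr)=X\,L(P).
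\]
In general, let $X_1,\dots,X_r$ be the components of $X$. Then $P^X=P^{X_1}\cdots P^{X_r}$, so by (i),
\[
L(P^X)=X_1L(P)+\dots+X_rL(P)=X\,L(P).
\]
This is (ii).

Every interval of $P+R$ lies in one of the two summands. If $h(R)<h(P)$, the longest intervals of $P+R$ are therefore those of $P$, and (iii) follows.

For (iv), write $L(P)=D(I)$ with $I$ a longest interval. Every chain in $J(I)$ can be extended in $I$ by the element $\hat0$, so $h(D(I))<h(I)=h(P)$. Also, $D(I)$ is empty exactly when $|I|=1$, that is, when $h(P)=0$.
\end{proof}

\begin{remark}
The map $L$ depends on the list $T_1,T_2,\dots$ used to define $\prec$. Theorem~\ref{thm: log} holds for every choice of list, and it is the only information about $L$ needed for Theorem~\ref{thm: main} and for Sections \ref{sec: variants} and \ref{sec: towers}.
\end{remark}

\section{The logarithm, self-powers and reconstruction}\label{sec: main}

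The following theorem extends the results of \cite{DW,Fa} to all non-empty finite posets.

\begin{theorem}\label{thm: main}
Let $P$ and $Q$ be non-empty finite posets.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Suppose that $P$ is not an antichain, and put $E=P^P$. Then $L^2(E)$ and $L^3(E)$ are defined, there is a unique $U\in\mcS$ with $U+L^3(E)=L^2(E)$, and $P$ is the unique element of $\mcS$ with $PU=L(E)$.
\item If $P^P\cong Q^Q$, then $P\cong Q$.
\end{enumerate}
\end{theorem}

Part (i) is the precise meaning of formula \eqref{eq: formula}. Part (ii) can also be read topologically. Finite posets correspond to finite $T_0$ spaces, and the pointwise order corresponds to the compact-open topology \cite{St}. So a non-empty finite $T_0$ space is determined, among such spaces, by the homeomorphism type of its space of continuous self-maps.

\begin{proof}[Proof of Theorem \ref{thm: main}]
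(i) Put $U=L(P)$, which is non-empty by Theorem~\ref{thm: log}(iv). Applying in turn Theorem~\ref{thm: log}(ii), Theorem~\ref{thm: log}(i) and \eqref{eq: negligible}, we obtain
\begin{align*}
L(E)&=PU,\\
L^2(E)&=L(P)+L(U)=U+L(U),\\
L^3(E)&=L\bigl(U+L(U)\bigr)=L(U).
\end{align*}
In each line $L$ is applied to a non-empty poset. Thus $U+L^3(E)=L^2(E)$ and $PU=L(E)$. Both uniqueness statements follow from the cancellation laws in Lemma~\ref{lem: order}.

(ii) By Lemma~\ref{lem: intervals}(ii), $P^P$ is an antichain if and only if $P$ is one. So either both of $P,Q$ are antichains or neither is. In the first case $|P|^{|P|}=|Q|^{|Q|}$. Since $n^n$ is strictly increasing for integers $n\ge1$, this gives $P\cong Q$. In the second case, part (i) recovers both $P$ and $Q$ from the same element $E\in\mcS$.
\end{proof}

The reconstruction uses only a small part of $P^P$.

\begin{cor}\label{cor: intervals}
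Let $P,Q$ be finite posets which are not antichains. Suppose that the same isomorphism classes occur among the longest intervals of $P^P$ and of $Q^Q$, possibly with different multiplicities. Then $P\cong Q$.
\end{cor}

\begin{proof}
By Definition~\ref{def: log}, the hypothesis implies $L(P^P)=L(Q^Q)$. The reconstruction in Theorem~\ref{thm: main}(i) depends on $E$ only through $L(E)$.
\end{proof}

\begin{remark}
\hfill
\begin{enumerate}[label=(\roman*)]
\item When $P$ is disconnected, the choice of a longest interval matters. Take $P=C_3+C_2^2$. Both components are longest intervals, with $D(C_3)=C_2$ and $D(C_2^2)=1+1$. The maps which send each component to itself form a longest interval $I$ of $E=P^P$, and
\[
D(I)=C_3C_2+C_2^2+C_2^2.
\]
This poset has three components, so it is not a multiple of $P$. The order $\prec$ selects a different interval. Since $1+1\prec C_2$, we have
\[
L(E)=C_3C_2+C_2^3,\qquad L^2(E)=C_2+1,\qquad L^3(E)=1,
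\]
and \eqref{eq: formula} reads $P=(C_3C_2+C_2^3)/C_2$.
\item Theorem~\ref{thm: main}(ii) cannot be proved for arbitrary infinite posets. If $2^{\aleph_0}=2^{\aleph_1}$, then antichains of cardinalities $\aleph_0$ and $\aleph_1$ have isomorphic self-powers.
\end{enumerate}
\end{remark}

\section{Order-reversing maps and commuting powers}\label{sec: variants}

The logarithm applies to other equations in which both the base and the exponent are unknown. We give two of them. For the first, observe that the order-reversing maps $P\to P$, ordered pointwise, form the poset $P^{P^*}$.

\begin{theorem}\label{thm: variants}
Let $P$ and $Q$ be non-empty finite posets.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $P^{P^*}\cong Q^{Q^*}$, then $P\cong Q$.
\item $P^Q\cong Q^P$ if and only if either $P\cong Q$, or $P$ and $Q$ are antichains with $\{|P|,|Q|\}=\{2,4\}$.
\end{enumerate}
\end{theorem}

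\begin{proof}[Proof of Theorem \ref{thm: variants}]
The ``if'' direction of (ii) is clear. Given either of the two isomorphisms of powers, Lemma~\ref{lem: intervals}(ii) shows that $P$ is an antichain if and only if $Q$ is. For antichains of sizes $m$ and $n$, the equations become $m^m=n^n$ and $m^n=n^m$. The first forces $m=n$, and the second forces $m=n$ or $\{m,n\}=\{2,4\}$. So assume that neither poset is an antichain. Then $U=L(P)$ and $V=L(Q)$ are non-empty.

(i) Taking logarithms gives $P^*U=Q^*V$, and hence $PU^*=QV^*$. Taking logarithms again gives
\begin{equation}\label{eq: reversing}
U+L(U^*)=V+L(V^*).
\end{equation}
The dual of this equation is $U^*+L(U^*)^*=V^*+L(V^*)^*$. Duality preserves height, so by Theorem~\ref{thm: log}(iii) and (iv), applying $L$ to the dual equation gives $L(U^*)=L(V^*)$. Cancelling this summand in \eqref{eq: reversing}, we get $U=V$. Cancelling the factor $U^*$ in $PU^*=QU^*$ then gives $P=Q$.

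(ii) Taking logarithms gives $QU=PV$, and then
\begin{equation}\label{eq: commuting}
V+L(U)=U+L(V).
\end{equation}
If $h(U)>h(V)$, then by Theorem~\ref{thm: log}(iv) the left side has height less than $h(U)$, while the right side contains $U$. This is impossible, and by symmetry $h(U)=h(V)$. It follows that $h(L(U))<h(V)$ and $h(L(V))<h(U)$. By Theorem~\ref{thm: log}(iii), applying $L$ to \eqref{eq: commuting} gives $L(V)=L(U)$. Hence $U=V$, and $QU=PU$ implies $P=Q$.
\end{proof}

\section{The logarithm for higher towers}\label{sec: towers}

The self-power $P^P$ is the second term of the sequence $P,\ P^P,\ P^{P^P},\dots$. We now show that each of the later terms also determines $P$.

\begin{definition}
For a non-empty poset $P$, put $P^{[0]}=1$ and $P^{[k+1]}=P^{P^{[k]}}$ for $k\ge0$. Thus $P^{[1]}=P$ and $P^{[2]}=P^P$.
\end{definition}

\begin{theorem}\label{thm: towers}
Let $P$ and $Q$ be non-empty finite posets. If $P^{[k]}\cong Q^{[k]}$ for some $k\ge1$, then $P\cong Q$.
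\end{theorem}

The reason is that each application of $L$ removes one level of the tower, while the error term stays the same.

\begin{lemma}\label{lem: towers}
Let $P$ be a poset which is not an antichain, let $U=L(P)$, and let $k\ge2$. Then
\[
L^i\bigl(P^{[k]}\bigr)=P^{[k-i]}\,U+L(U)\quad\text{for }2\le i\le k,
\qquad L^{k+1}\bigl(P^{[k]}\bigr)=L(U).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem: towers}]
For $j\ge0$ put $A_j=P^{[j]}U$, a non-empty poset. By Theorem~\ref{thm: log}(i) and (ii), for $j\ge1$ we have
\[
L\bigl(P^{[j]}\bigr)=A_{j-1},\qquad L(A_j)=A_{j-1}+L(U).
\]
Also $L(A_0)=L(U)$. Since $h(L(U))<h(U)\le h(A_j)$, Theorem~\ref{thm: log}(iii) gives
\[
L\bigl(A_j+L(U)\bigr)=L(A_j)\qquad\text{for all }j\ge0.
\]
The lemma follows by induction on $i$, starting from $L(P^{[k]})=A_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: towers}]
The case $k=1$ is trivial, and the case $k=2$ is Theorem~\ref{thm: main}. Let $k\ge3$. By Lemma~\ref{lem: intervals}(ii), $P^{[k]}$ is an antichain if and only if $P$ is one. For an antichain $P$, the number $|P^{[k]}|$ is a strictly increasing function of $|P|$. This settles the case of antichains.

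Otherwise put $U=L(P)$ and $V=L(Q)$. Lemma~\ref{lem: towers}, applied to the iterates $L^{k+1}$, $L^k$ and $L^{k-1}$, gives
\[
L(U)=L(V),\qquad U+L(U)=V+L(V),\qquad PU+L(U)=QV+L(V).
\]
By Lemma~\ref{lem: order}, $U=V$ and $PU=QU$. Since $U\ne0$, we conclude that $P=Q$.
\end{proof}

\begin{remark}
The same questions can be asked for finite preordered sets, that is, for finite spaces which need not be $T_0$. Passing to the associated poset commutes with powers, so Theorem~\ref{thm: main} recovers the associated poset from the self-power. Our argument does not recover the sizes of the equivalence classes, and we leave that question open.
\end{remark}

\end{document}
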